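\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title[Polar curves and trigonal curves of odd genus]
{Polar curves and the rationality of trigonal loci of odd genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using polar curves, we give a short and uniform proof of Ma's theorem that
trigonal curves of any odd genus $g\geq5$ have a rational moduli space.
\end{abstract}

\maketitle


\section{Introduction}\label{sec: intro}

This note gives an elementary proof of the following theorem of Ma \cite{Ma1}.

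\begin{theorem}\label{main}
For every odd $g\geq5$, the moduli space $\mathcal{T}_g$ of trigonal curves
of genus $g$ is a rational variety.
\end{theorem}

Here $\mathcal{T}_g\subset\mathcal{M}_g$ is the locus of smooth complex curves
that are triple covers of $\proj^1$.
It is rational for even $g\geq6$ as well,
by Shepherd-Barron \cite{SB} when $g\equiv2 \pmod 4$
and by Ma \cite{Ma2} when $g\equiv0 \pmod 4$.
The only earlier proof of Theorem \ref{main} known to us is the original one.
For $g\geq9$ it applies the no-name lemma to four fibrations,
and ends with Katsylo's theorem \cite{Ka} on the rationality of
the moduli of binary forms.
The genera $5$ and $7$ are handled by two further arguments.
The proof below uses one linear projection, is the same for all odd $g\geq5$,
and does not rely on any other rationality theorem.

We start, as does \cite{Ma1}, from the classical model of $\mathcal{T}_g$
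(see \cite{Mar}, \cite[\S6]{Sc}, \cite[\S3]{Ma4}).
Let $\F_1$ be the blow-up of $\proj^2$ at a point $o$,
and let $L_{a,b}$ be the line bundle on $\F_1$ whose sections are
the ternary forms of degree $a+b$ with multiplicity at least $b$ at $o$.
Write $g=2b+1$ with $b\geq2$.
The smooth members of $|L_{3,b}|$ are trigonal of genus $g$,
and a general trigonal curve of genus $g$ is among them.
By adjunction, the canonical embedding of such a member extends to
the embedding of $\F_1$ by $L_{1,b-1}$ as a scroll,
and this scroll is cut out by the quadrics through the curve.
Two smooth members are therefore isomorphic exactly when
they are equivalent under $G=\aut(\F_1)$, and so
\begin{equation}\label{eqn: model}
\mathcal{T}_{2b+1}\sim |L_{3,b}|/G.
\end{equation}
Since $|L_{2,b}|$ is a projective space,
Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{main'}
If $b\geq2$, then $|L_{3,b}|/G\sim|L_{2,b}|\times\A^{b-2}$.
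\end{theorem}

The idea is to send a curve to its polar with respect to $o$.
In Section \ref{sec: polar} we see that this fibers $|L_{3,b}|$ over $|L_{2,b}|$
in affine spaces of dimension $b+4\geq6$,
and that $G$ acts almost freely on the base.
In Section \ref{sec: section} we take a cross-section $S$ for the action on the base.
As $G$ is an open subset of $\A^6$,
six of the fiber coordinates can be exchanged for a copy of $G$,
and $G\times S$ is birational to $|L_{2,b}|$.

The general method is well known.
The reduction of rationality to stable rationality of a base
is also the plan of \cite{Ma1}.
Lemma \ref{lem: section} is the standard consequence of $G$ being special
in the sense of Serre \cite{Se} (see \cite[\S4]{CS}); we include a direct proof.
Bogomolov, B\"ohning and Graf von Bothmer \cite{BBB} combine specialness
with passage to quotient representations to prove rationality results for
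$\mathrm{SL}_n\ltimes\C^n$,
and analogues of the polar map on three-dimensional scrolls occur in \cite[\S2]{Ma3}.
Our contribution is the observation that the base $|L_{2,b}|$ is large enough
for the action to be almost free, and small enough to leave $\dim G$ parameters
in the fibers, for every $b\geq2$.

All varieties are defined over $\C$, and $\sim$ means birational equivalence.
By $X/G$ we mean a variety with function field $\C(X)^G$.
An action is \textit{almost free} if all points of some dense open set
have trivial stabilizer.
We write $V_d$ for the space of forms of degree $d$ in $x,y$.


\section{Polar curves}\label{sec: polar}

Choose coordinates $[x:y:z]$ on $\proj^2$ with $o=[0:0:1]$, so that
\begin{equation*}
H^0(L_{a,b})=V_b\,z^a\oplus V_{b+1}\,z^{a-1}\oplus\cdots\oplus V_{b+a}.
\end{equation*}
The group $G$ is the stabilizer of $o$ in $\PGL_3$.
We identify it with the group of invertible $3\times3$ matrices
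with last column ${}^t(0,0,1)$, that is, of the transformations
\begin{equation}\label{eqn: group}
\gamma(x,y,z)=\bigl(A(x,y),\ z+\ell(x,y)\bigr),
\qquad A\in\GL_2,\quad \ell\in V_1.
\end{equation}
In particular, the variety $G$ is an open subset of $\A^6$.

The \textit{polar} of a curve $\{F=0\}$ with respect to $o$
is the curve $\{\partial_zF=0\}$.
The linear map
\begin{equation*}
\partial_z:H^0(L_{3,b})\to H^0(L_{2,b})
\end{equation*}
is surjective, and its kernel $V_{b+3}$ has dimension $b+4$.
By \eqref{eqn: group} we have
$\partial_z(F\circ\gamma)=(\partial_zF)\circ\gamma$ for all $\gamma\in G$.
Taking polars thus defines a $G$-equivariant linear projection
\begin{equation}\label{eqn: polar}
\varphi:|L_{3,b}|\setminus\proj V_{b+3}\longrightarrow|L_{2,b}|.
\end{equation}
Over each standard affine chart of $|L_{2,b}|$,
it is a trivial bundle with fiber $\A^{b+4}$.

\begin{lemma}\label{lem: free}
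For $b\geq2$, the action of $G$ on $|L_{2,b}|$ is almost free.
\end{lemma}

\begin{proof}
Recall that a general set of $n\geq5$ points of $\proj^1$
has trivial stabilizer in $\PGL_2$.
Indeed, a nontrivial symmetry has order between $2$ and $n$.
The elements of these orders form a family of dimension $2$,
the $n$-point sets preserved by any one of them depend on at most $n/2$ parameters,
and $2+n/2<n$.

Let $Q=pz^2+2qz+r$ be a general element of $H^0(L_{2,b})$.
Then $p\neq0$ and $p$ does not divide $q$.
The discriminant $D=q^2-pr$ is general in $V_{2b+2}$,
because every element of $V_{2b+2}$ is a discriminant:
it splits into linear factors, so we may even take $q=0$.
Since $2b+2\geq6$, the zero set of $D$ has trivial stabilizer in $\PGL_2$.

Suppose that $Q\circ\gamma=cQ$, with $c\in\C^{\times}$
and $\gamma$ as in \eqref{eqn: group}.
Taking discriminants gives $D\circ A=c^2D$, so $A$ is a scalar $t$. Hence
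\begin{equation*}
cQ=t^b\bigl(p\,(z+\ell)^2+2tq\,(z+\ell)+t^2r\bigr).
\end{equation*}
The coefficients of $z^2$ give $c=t^b$, and those of $z$ then give $p\ell=(1-t)q$.
As $p$ does not divide $q$, we conclude that $t=1$ and $\ell=0$.
\end{proof}


\section{Cross-section of the action}\label{sec: section}

We now construct a cross-section for the action on $|L_{2,b}|$
and deduce Theorem \ref{main'}.
The construction is the averaging argument from the usual proof of
Hilbert's Theorem 90.

\begin{lemma}\label{lem: section}
For $b\geq2$, there are a $G$-stable dense open set $U\subset|L_{2,b}|$
and a morphism $\rho:U\to G$ such that
$\rho(\delta u)=\delta\rho(u)$ for all $\delta\in G$ and $u\in U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: free} we can choose $w_0\in|L_{2,b}|$ with trivial stabilizer.
In an affine chart around $w_0$, let $W$ be an affine subspace through $w_0$
complementary to the tangent space of the orbit $Gw_0$.
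The map
\begin{equation*}
\mu:G\times W\to|L_{2,b}|,\qquad(\gamma,w)\mapsto\gamma w,
\end{equation*}
is \'etale at $(1,w_0)$.
Hence it is a finite \'etale covering over some dense open set $U_0$.
Since $\mu$ is equivariant for left multiplication on $G$,
we may replace $U_0$ by the union of its translates and assume it $G$-stable.

Pick $u_0\in U_0$ with trivial stabilizer, and let
$(\gamma_1,w_1),\dots,(\gamma_m,w_m)$ be its preimages.
The $w_i$ are distinct,
because $w_i=w_j$ implies that $\gamma_i\gamma_j^{-1}$ fixes $u_0$.
So there is a polynomial function $h$ on $W$ with
$h(w_1)=1$ and $h(w_i)=0$ for $i>1$.
For $u\in U_0$, form the $3\times3$ matrix
\begin{equation*}
R(u)=\sum_{(\gamma,w)\in\mu^{-1}(u)}h(w)\,\gamma .
\end{equation*}
Its entries are traces of regular functions under a finite \'etale covering,
so they are regular on $U_0$.
The equivariance of $\mu$ gives $R(\delta u)=\delta R(u)$,
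and the choice of $h$ gives $R(u_0)=\gamma_1$.
Thus the open set $U=\{u\in U_0 : \det R(u)\neq0\}$ is $G$-stable and nonempty.
The last column of $R(u)$ has the form ${}^t(0,0,*)$.
For $u\in U$, the class of $R(u)$ in $\PGL_3$ therefore lies in $G$,
and we take it as $\rho(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main'}]
Put $S=\rho^{-1}(1)$. The action map $G\times S\to U$ has the inverse
$u\mapsto(\rho(u),\rho(u)^{-1}u)$.
The same formula, with $\rho\circ\varphi$ in place of $\rho$,
applies to the dense open set $\varphi^{-1}(U)$ of $|L_{3,b}|$.
We obtain equivariant isomorphisms
\begin{equation*}
G\times S\simeq U,\qquad G\times\varphi^{-1}(S)\simeq\varphi^{-1}(U),
\end{equation*}
where $G$ acts on each product by left multiplication on the first factor.
In particular, $S$ and $\varphi^{-1}(S)$ are irreducible.
Since $G$ is open in $\A^6$, the first isomorphism gives
$S\times\A^6\sim|L_{2,b}|$.
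The second gives $|L_{3,b}|/G\sim\varphi^{-1}(S)$.
As $\varphi$ is a Zariski locally trivial $\A^{b+4}$-bundle and $b\geq2$,
it follows that
\begin{equation*}
|L_{3,b}|/G\;\sim\;S\times\A^{b+4}\;=\;(S\times\A^6)\times\A^{b-2}
\;\sim\;|L_{2,b}|\times\A^{b-2}. \qedhere
\end{equation*}
\end{proof}

By \eqref{eqn: model}, the space $\mathcal{T}_{2b+1}$ is therefore birational to
$\proj^{3b+5}\times\A^{b-2}$ for every $b\geq2$. This proves Theorem \ref{main}.

\begin{remark}
With $\partial_z^{a-2}:H^0(L_{a,b})\to H^0(L_{2,b})$ in place of $\partial_z$,
the same proof shows that $|L_{a,b}|/G$ is rational for all $a\geq3$ and $b\geq2$.
It does not cover trigonal curves of even genus.
There the surface is $\proj^1\times\proj^1$,
and the group $\PGL_2\times\PGL_2$ is not special.
\end{remark}


\end{document}
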